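\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title[A short proof of local convergence for the MST of $K_n$]
{A short proof of local weak convergence for the minimum spanning tree of
the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum spanning tree of the complete graph with independent exponential
weights converges locally to the root component of the wired minimum spanning
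forest of the Poisson-weighted infinite tree. This is a theorem of
Addario-Berry, and it also follows from a general result of Aldous and Steele.
We give a short, self-contained proof. Running Prim's algorithm for $k$ steps
from every vertex is a local procedure, and it finds all but at most $n/k$ of
the tree's edges of weight at most $k$. By the Cauchy--Schwarz inequality, the
edges it misses are unlikely to be near the root. The argument gives
convergence of balls in total variation.
\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}\label{sec:intro}

The local weak limit of the minimum spanning tree of the complete graph has
been identified in two ways. Addario-Berry \cite{ab} followed Prim's and
Kruskal's algorithms through the evolution of the Erd\H{o}s--R\'enyi graph.
Aldous and Steele \cite{as} had earlier used compactness, together with an
invariance property of infinite random graphs. In this paper we show that a
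count in the finite graph can replace both arguments. We first set up the
notation needed to state the theorem, mostly following \cite{ab}.

\subsection*{Rooted weighted graphs}
Let $\rG=(G,\rho,w)$ be a connected simple graph with a root $\rho$ and
positive edge weights $w$. The \emph{length} of a walk is the sum of the
weights along it, and $d'_{\rG}(u,v)$ is the infimum of the lengths of walks
from $u$ to $v$. Subgraphs inherit the weights, and also the root if they
contain it. For a subgraph $H$ containing $\rho$, possibly disconnected, and
for $x>0$, we write
\[
H[x]=\text{the union of all walks in $H$ that start at $\rho$ and have length
at most $x$}.
\]
When $H$ is a forest, $H[x]$ is just the ball of weighted radius $x$ about the
root. We call $\rG$ \emph{locally finite} if $\rG[x]$ is finite for every $x$.

\subsection*{Prim's algorithm/invasion percolation}
Suppose that $\rG$ is locally finite and has distinct weights. \emph{Prim's
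algorithm} \cite{prim} from a vertex $u$ starts with the one-vertex tree
$\{u\}$. At each step it adds the lightest edge \emph{leaving} the current
tree, meaning an edge with exactly one endpoint in that tree. The union
$T^{(u)}$ of the successive trees is the \emph{invasion percolation cluster}
of $u$. We use the classical fact that if $\rG$ is finite then $T^{(u)}$ is
the minimum spanning tree (MST) of $\rG$, whatever the choice of $u$.

\subsection*{Local weak limits}
For $n\ge2$, let $\rK_n=(K_n,1,W_n)$ be the complete graph on
$[n]=\{1,\dots,n\}$, rooted at $1$, with independent exponential weights of
mean $n-1$. Let $\rM_n=(M_n,1,W_n)$ be its MST.

Local weak convergence is convergence in distribution for the metric
$d_{\mathrm{LWC}}$ of \cite[Section~1]{ab} on isomorphism classes of locally
finite rooted weighted graphs. In this metric, two graphs are close when they
have large balls about the root which are isomorphic up to small changes in the
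weights. We need only that, for a tree $\rG$ and a positive integer $R$,
\begin{equation}\label{eq:metric}
d_{\mathrm{LWC}}(\rG,\rG[R])\le 2^{-R}.
\end{equation}
For random finite rooted weighted graphs $X$ and $Y$, we write $\dtv(X,Y)$ for
the total variation distance between the laws of their isomorphism classes.

\subsection{Statement of results}
The \emph{Poisson-weighted infinite tree} (PWIT) $\rU=(U,\emptyset,W)$ has
vertex set $\bigcup_{j\ge0}\N^j$ and root $\emptyset$, and each vertex $v$ is
joined to its children $v1,v2,\dots$. The weights of the edges from $v$ to its
children are the successive points of a rate one Poisson process on
$(0,\infty)$, and these processes are independent. Almost surely the weights
are distinct and $\rU$ is locally finite (see Lemma~\ref{lem:mean}). The union
\[
M_0=\bigcup_{u\in V(U)}T^{(u)}
\]
of all invasion percolation clusters of $\rU$ is its \emph{wired minimum
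spanning forest}. Let $\rM=(M,\emptyset,W)$ be the component of the root in
$M_0$.

\begin{thm}\label{thm:main}
The trees $\rM_n$ converge to $\rM$ in the local weak sense as $n\to\infty$.
Moreover, $\dtv(\rM_n[R],\rM[R])\to0$ for every $R>0$.
\end{thm}

The first assertion is the main theorem of \cite{ab}, Theorem~1.1 there. (The
volume growth estimates of that paper are separate results, which we do not
treat.) A few more lines give convergence for the unweighted distance as well.
Write $B_r(\rG)$ for the weighted subtree of a tree $\rG$ spanned by the
vertices at most $r$ edges from the root.

\begin{cor}\label{cor:graph}
For every $r\in\N$, the tree $B_r(\rM)$ is almost surely finite, and
$\dtv(B_r(\rM_n),B_r(\rM))\to0$ as $n\to\infty$.
\end{cor}

With the weights forgotten, this is due to Nachmias and Tang
\cite[Theorem~6.1]{nt}, who derive it from the theorem of Aldous and Steele.

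The first result of this kind is Aldous's description \cite{a90} of the finite
subtree of $M_n$ hanging from a given vertex. The proof in \cite{ab} relies on
the analysis of invasion percolation on the PWIT in \cite{agk}, on estimates
for the giant component, on a Markovian construction of $\rM$, and on the fact
that $\rM$ is one-ended. We need none of these.

The closest earlier work, and the simplest previous proof that we know, is that
of Aldous and Steele \cite[Theorem~5.4]{as}. Their theorem applies to general
locally convergent sequences of graphs. They take a subsequential limit of the
graph and its MST jointly, and show that the limit of the MST contains the
minimum spanning forest of the limit graph. To rule out further edges, they use
involution invariance of the limit to show that the root already has mean
degree two in the forest, and they transfer the conclusion from the root to all
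other vertices. To reach the statement of \cite{ab}, one combines this with the
convergence of $\rK_n$ to $\rU$, and identifies their forest with the union of
the invasion clusters \cite[Proposition~3.3]{lps}. Of these steps we keep only
the convergence of $\rK_n$ to $\rU$, which we prove. Lemma~\ref{lem:count}
below may be viewed as a finite counterpart of their mean degree computation.
It is quantitative, so no subsequence is needed, and it works directly with the
definition of $M_0$.

Among more recent papers, Corsini, G\"undlach and van der Hofstad \cite{cgh}
build on the theorem of Aldous and Steele to describe the local evolution of
Prim's algorithm. Makowiec \cite{mak} uses the giant component to find the
asymptotic probability that $M_n$ contains a given forest.

\subsection{Proof of the main result (a brief sketch)}
Run Prim's algorithm from every vertex, halting each run after $k$ steps, or
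sooner if it needs an edge heavier than $k$. Let $F_k$ be the union of the
resulting trees. The forest $F_k$ is determined locally, so for fixed $k$ its
convergence follows from that of $\rK_n$. On the PWIT, $F_k$ increases to $M_0$
by definition. On $\rK_n$, an MST edge of weight at most $k$ that is not in
$F_k$ must join two components of $F_k$ with more than $k$ vertices each, so
there are at most $n/k$ such edges. Few vertices can be close to so small a
set, and hence the root is unlikely to be.

The device of halting Prim's algorithm early is borrowed from the design of
algorithms. It appears in the work of Fredman and Tarjan \cite{ft}, and
Behnezhad et al.\ \cite{bdelms} run it from every vertex. The observation that
large components are few, and so can be ignored by a local computation,
underlies the estimate of the MST weight by Chazelle, Rubinfeld and Trevisan
\cite{crt}. The two lemmas of Section~\ref{sec:balls} are standard, and the
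second is a form of Aldous's theorem that $\rK_n$ converges to the PWIT
(\cite{a92}; see also \cite{as}). We include their proofs for completeness.

\subsection{Outline}
Section~\ref{sec:trunc} contains two deterministic facts about $F_k$, and
Section~\ref{sec:balls} contains two facts about balls in $\rK_n$ and $\rU$. We
prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:graph}, which is not needed for the theorem, proves
Corollary~\ref{cor:graph}. A list of notation precedes the references.

\section{{\bf Truncated invasion percolation}}\label{sec:trunc}

In this section $\rG$ is locally finite with distinct weights, and $k$ is a
positive integer. Let $T_k^{(u)}$ be the tree built by Prim's algorithm from
$u$ when it is halted as soon as either it has $k$ edges, or no edge of weight
at most $k$ leaves it. Set
\[
F_k(\rG)=\bigcup_{u\in V(G)}T_k^{(u)}.
\]
As $k$ grows, $T_k^{(u)}$ increases to $T^{(u)}$. Thus if $\rG$ is finite then
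$F_k(\rG)$ is a spanning subforest of its MST, while on the PWIT
\begin{equation}\label{eq:increase}
F_k(\rU)\uparrow M_0\qquad\text{as }k\to\infty.
\end{equation}
For finite $\rG$, call an edge \emph{missed} if it belongs to the MST, has
weight at most $k$, and does not belong to $F_k(\rG)$.

\begin{lem}\label{lem:count}
If $\rG$ has $n$ vertices, then at most $n/k$ edges are missed.
\end{lem}

\begin{proof}
Let $uv$ be missed. The MST has no cycles, so $u$ and $v$ lie in different
components of $F_k(\rG)$. In particular, $uv$ is an edge of weight at most $k$
leaving $T_k^{(u)}$, so the run from $u$ halted because it had $k$ edges. The
component of $u$ therefore has more than $k$ vertices, and the same is true for
$v$. There are at most $n/k$ components this large. Once they are contracted,
the missed edges form a forest on them, and a forest has no more edges than
vertices.
\end{proof}

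\begin{lem}\label{lem:local}
Let $R>0$ and $s=R+2k^2$. Then $F_k(\rG)[R]=F_k(\rG[s])[R]$.
\end{lem}

\begin{proof}
It suffices to show that $F_k(\rG)$ and $F_k(\rG[s])$ contain the same edges of
$\rG[R]$. In either graph $T_k^{(u)}$ has total weight at most $k^2$, so it can
meet $\rG[R]$ only if $d'_{\rG}(\rho,u)\le R+k^2$. Fix such a vertex $u$.
Before each step of the run from $u$, the current tree has at most $k-1$ edges.
Any edge of $\rG$ of weight at most $k$ leaving it thus lies on a walk from
$\rho$ of length at most $R+k^2+(k-1)k+k=s$. Hence the runs from $u$ in $\rG$
and in $\rG[s]$ agree at every step.
\end{proof}

\section{{\bf Balls in $\rK_n$ and in $\rU$}}\label{sec:balls}

\begin{lem}\label{lem:mean}
For every $x>0$, the expected number of vertices of $\rK_n[x]$, and that of
$\rU[x]$, is at most $e^x$.
\end{lem}

\begin{proof}
In $\rK_n$ at most $(n-1)^j$ paths with $j$ edges start at the root, and the
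weights along each have joint density at most $(n-1)^{-j}$. The simplex
$\{w\in(0,\infty)^j:\sum_i w_i\le x\}$ has volume $x^j/j!$, so the expected
number of these paths with length at most $x$ is at most $x^j/j!$. In $\rU$ the
corresponding expectation equals $x^j/j!$, because the Poisson processes are
independent and have Lebesgue intensity. Now sum over $j\ge0$.
\end{proof}

\begin{lem}\label{lem:pwit}
For every $s>0$, we have $\dtv(\rK_n[s],\rU[s])\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Encode a finite rooted tree with distinct weights by ordering the children of
each vertex by increasing edge weight. This gives a pair $(t,w)$, where $t$ is
a plane tree and the weight vector $w$ increases along each set of siblings.
Densities are taken with respect to counting measure in $t$ and Lebesgue
measure in $w$. Let $h(v)$ be the weighted distance from the root to $v$ in
$(t,w)$. We consider only pairs with $h(v)\le s$ for all $v$.

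We have $\rU[s]=(t,w)$ exactly when, for each $v\in V(t)$, the points of the
Poisson process of $v$ in $(0,s-h(v)]$ are the weights from $v$ to its children
in $t$. Since $\rU[s]$ is almost surely finite, its law has density
\[
f(t,w)=\prod_{v\in V(t)}e^{-(s-h(v))}.
\]

Now suppose that $t$ has $m\le n$ vertices. It has $(n-1)(n-2)\cdots(n-m+1)$
embeddings in $K_n$ sending the root to $1$. The ball $\rK_n[s]$ is a given
embedded copy of $(t,w)$ provided that
\begin{enumerate}
\item[(i)] the edges of the copy carry the weights $w$, and
\item[(ii)] for each $v\in V(t)$, every edge at $v$ that is not in the copy has
weight greater than $s-h(v)$.
\end{enumerate}
Different embeddings give disjoint events, because the weights determine the
order of siblings. Condition (i) has density at least
$\big(e^{-s/(n-1)}/(n-1)\big)^{m-1}$. Condition (ii) is independent of (i), and
has probability at least $f(t,w)$. Indeed, each $v$ constrains at most $n-1$
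edges, each constraint has probability $e^{-(s-h(v))/(n-1)}$, and two lower
bounds on the same weight hold together with probability at least the product
of their probabilities.

The law of $\rK_n[s]$ therefore dominates the measure with density
$c_n(|V(t)|)f(t,w)$, where
\[
c_n(m)=\prod_{i=1}^{m-1}\left(\frac{n-i}{n-1}\,e^{-s/(n-1)}\right)\in[0,1].
\]
(This product vanishes for $m>n$.) It follows that
$\dtv(\rK_n[s],\rU[s])\le1-\e\,c_n(|V(\rU[s])|)$. Since $c_n(m)\to1$ for each
$m$, the bound tends to zero by bounded convergence.
\end{proof}

\section{{\bf Proof of Theorem~\ref{thm:main}}}\label{sec:main}

One more lemma is needed, stating that the root is rarely near a small set.
Call a random set $S\subset[n]$ \emph{symmetric} if it is a function of the
weights $W_n$ that commutes with permutations of $[n]$.

\begin{lem}\label{lem:near}
If $S$ is symmetric and $R>0$, then
\[
\p{d'_{\rK_n}(1,S)\le R}\le e^{R}\sqrt{\e|S|/n}\,.
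\]
\end{lem}

We first deduce the theorem. Fix $R>0$ and an integer $k\ge R$, and let $S$ be
the set of endpoints of the missed edges of $\rK_n$. This set is symmetric, and
$|S|\le2n/k$ by Lemma~\ref{lem:count}. If $\rM_n[R]\ne F_k(\rK_n)[R]$, then
some path in $M_n$ from $1$ of length at most $R$ uses an edge outside
$F_k(\rK_n)$. That edge has weight at most $R\le k$, so it is missed, and
$d'_{\rK_n}(1,S)\le R$. By Lemma~\ref{lem:near}, for every $n$,
\begin{equation}\label{eq:one}
\p{\rM_n[R]\ne F_k(\rK_n)[R]}\le e^R\sqrt{2/k}\,.
\end{equation}
Next, by Lemmas~\ref{lem:local} and~\ref{lem:pwit}, as $n\to\infty$ with $k$
fixed,
\begin{equation}\label{eq:two}
\dtv\big(F_k(\rK_n)[R],F_k(\rU)[R]\big)
\le\dtv\big(\rK_n[R+2k^2],\rU[R+2k^2]\big)\to0.
\end{equation}
Finally, $\rM[R]=M_0[R]$ is contained in $\rU[R]$ and so is almost surely
finite. By \eqref{eq:increase}, it equals $F_k(\rU)[R]$ for all large $k$, so
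as $k\to\infty$,
\begin{equation}\label{eq:three}
\p{F_k(\rU)[R]\ne\rM[R]}\to0.
\end{equation}
The distance $\dtv(\rM_n[R],\rM[R])$ is at most the sum of the left-hand sides
of \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}. Letting $n\to\infty$
and then $k\to\infty$ shows that it tends to zero.

Local weak convergence follows. If $\varphi$ is $1$-Lipschitz for
$d_{\mathrm{LWC}}$ with $|\varphi|\le1$, then by \eqref{eq:metric}, for every
positive integer $R$,
\[
|\e\,\varphi(\rM_n)-\e\,\varphi(\rM)|\le2^{1-R}+2\,\dtv(\rM_n[R],\rM[R]),
\]
and we let $n\to\infty$ and then $R\to\infty$. This proves
Theorem~\ref{thm:main}, given the lemma. \qed

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Let $N=\{v:d'_{\rK_n}(v,S)\le R\}$, and let $Y$ be the number of pairs
$(u,v)\in[n]^2$ with $d'_{\rK_n}(u,v)\le2R$. Partition $N$ into classes
$(N_x,\,x\in S)$ by assigning each vertex to a nearest element of $S$. Two
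vertices in the same class are at distance at most $2R$, so by Cauchy--Schwarz,
\[
|N|^2\le|S|\sum_{x\in S}|N_x|^2\le|S|\,Y.
\]
Lemma~\ref{lem:mean} gives $\e Y\le ne^{2R}$. By symmetry, and Cauchy--Schwarz
again,
\[
n\,\p{1\in N}=\e|N|\le\sqrt{\e|S|\cdot\e Y}\le e^R\sqrt{n\,\e|S|}\,.\qedhere
\]
\end{proof}

\section{{\bf Unweighted distances: a proof of
Corollary~\ref{cor:graph}}}\label{sec:graph}

For a tree $\rG$, let $D_r(\rG)$ be the supremum of the weighted distances from
the root to the vertices of $B_r(\rG)$. We first show, by induction on
$r\ge0$, that
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\p{D_r(\rM_n)>R}=0.
\end{equation}
The case $r=0$ is trivial.

For $\lambda>0$, let $S_\lambda$ be the symmetric set of endpoints of the edges
of $M_n$ heavier than $\lambda$. Let $K_n^\lambda$ be the spanning subgraph of
$K_n$ formed by the edges of weight at most $\lambda$. By minimality, an edge
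outside $M_n$ is the heaviest on the cycle it closes with $M_n$. Thus
$M_n\cap K_n^\lambda$ has the same components as $K_n^\lambda$, and the number
of edges of $M_n$ heavier than $\lambda$ is one less than the number of these
components. The number of components is at most
$\sum_v(1+\deg_{K_n^\lambda}v)^{-1}$, and each degree is Binomial$(n-1,p)$ with
$p=1-e^{-\lambda/(n-1)}$. Hence
\[
\frac{\e|S_\lambda|}{n}\le2\,\e\,\frac1{1+\mathrm{Bin}(n-1,p)}
=\frac{2(1-(1-p)^n)}{np}\le\frac{2}{np},
\]
and the last bound tends to $2/\lambda$ as $n\to\infty$.

If $D_r(\rM_n)\le R$ and $D_{r+1}(\rM_n)>R+\lambda$, then
$d'_{\rK_n}(1,S_\lambda)\le R$. By Lemma~\ref{lem:near},
\[
\limsup_{n\to\infty}\p{D_{r+1}(\rM_n)>R+\lambda}
\le\limsup_{n\to\infty}\p{D_r(\rM_n)>R}+e^R\sqrt{2/\lambda}\,.
\]
Choosing first $R$ and then $\lambda$ large completes the induction.

Next, the events $\{D_r(\rM[x])>R\}$ increase to $\{D_r(\rM)>R\}$ as
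$x\to\infty$. Applying Theorem~\ref{thm:main} at each radius $x$ gives
\[
\p{D_r(\rM)>R}\le\limsup_{n\to\infty}\p{D_r(\rM_n)>R}.
\]
So $D_r(\rM)$ is almost surely finite, and hence so is $B_r(\rM)$. Since
$B_r(\rG)=B_r(\rG[R])$ whenever $D_r(\rG)\le R$, we have
\[
\dtv(B_r(\rM_n),B_r(\rM))
\le\p{D_r(\rM_n)>R}+\p{D_r(\rM)>R}+\dtv(\rM_n[R],\rM[R]).
\]
Let $n\to\infty$ and then $R\to\infty$, using \eqref{eq:tight} and
Theorem~\ref{thm:main}. \qed

\section*{{\bf List of notation}}

\noindent
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
$B_r(\rG)$ & Subtree within $r$ edges of the root (Section~\ref{sec:intro}).\\
$d'_{\rG}$ & Weighted distance in $\rG$ (Section~\ref{sec:intro}).\\
$F_k(\rG)$ & Union of the trees $T_k^{(u)}$ (Section~\ref{sec:trunc}).\\
$H[x]$ & Union of the walks in $H$ from the root of length at most $x$
(Section~\ref{sec:intro}).\\
$\rK_n$, $\rM_n$ & The weighted complete graph and its MST
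(Section~\ref{sec:intro}).\\
$\rU$, $M_0$, $\rM$ & The PWIT, its wired forest, and the root component of
that forest (Section~\ref{sec:intro}).\\
$T^{(u)}$, $T_k^{(u)}$ & The invasion cluster of $u$ and its truncation
(Sections~\ref{sec:intro} and~\ref{sec:trunc}).
\end{tabular}

\end{document}
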